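\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1. #2}\par\smallskip}

\title{Critical Ricci curvature integrals, Sobolev constants,\\ and the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(M^m,g)$ be a closed manifold whose volume is at least nearly that of the unit sphere. We prove that the normalized Ricci flow converges to a round sphere if $\{Rc-(m-1)g\}_-$ is small in the scale-invariant Lorentz space $L^{m/2,1}$. No larger rearrangement-invariant space has this property. Convergence also holds under a Kato condition. In dimension four it holds if $\int|Rc-3g|^2$ is small, which answers a question of Ma and Wang in that dimension.
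\end{abstract}

\tableofcontents

\section{Introduction}

All manifolds $(M^m,g)$ in this paper are closed and connected, and $m\ge3$. If $Rc\ge(m-1)g$, then $|M|\le|S^m|$, with equality only for the unit sphere. When equality almost holds, $M$ is homeomorphic to $S^m$ by Perelman \cite{Pe94}, Gromov--Hausdorff close to it by Colding \cite{Co}, and diffeomorphic to it by Cheeger--Colding \cite{CC}. B.~Wang \cite{W} proved that the normalized Ricci flow then converges to a round metric.

Let $V=\{Rc-(m-1)g\}_-$ be the least nonnegative function with $Rc\ge(m-1-V)g$. Petersen--Sprouse \cite{PS} and Aubry \cite{Au} extended the sphere theorem to the case where $V$ is small in $L^p$ for some $p>\frac m2$. Ma and Wang \cite{MW} proved convergence of the flow in that case. Aubry's examples exclude $p=\frac m2$. We determine the exact borderline, which is given by the Lorentz norm
\begin{equation}\label{lor}
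\|V\|_{\frac m2,1}=\int_0^\infty|\{V>t\}|^{2/m}\,dt=\frac2m\int_0^{|M|}V^*(s)\,s^{\frac2m-1}\,ds .
\end{equation}
Here $V^*$ is the decreasing rearrangement of $V$.

\begin{theorem}[\textbf{Main Theorem}]\label{main}
There is $\delta_0=\delta_0(m)>0$ with the following property. Suppose that $\delta<\delta_0$ and
\begin{equation}\label{hyp}
\|V\|_{\frac m2,1}<\delta,\qquad |M|\ge(1-\delta)|S^m|.
\end{equation}
Then $M$ is diffeomorphic to $S^m$, and the normalized Ricci flow from $g$ exists for all time and converges exponentially to a round metric $g_\infty$. Moreover, whenever $d_g(x,y)\le1$,
\begin{equation}\label{holder}
e^{-\psi}d_g^{1+\psi}(x,y)\le d_{g_\infty}(x,y)\le e^{\psi}d_g^{1-\psi}(x,y),
\end{equation}
where $\psi=\psi(\delta|m)\to0$ as $\delta\to0$.
\end{theorem}

For $p>\frac m2$ we have $\|V\|_{\frac m2,1}\le C(m,p)|M|^{\frac2m-\frac1p}\|V\|_p$, so Theorem \ref{main} contains the main theorem of \cite{MW}. No Sobolev constant, diameter bound or local non-collapsing is assumed. The norm \eqref{lor} is optimal in the following strong sense.

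\begin{theorem}\label{sharp}
Let $f$ be positive and nonincreasing on $(0,|S^m|]$, with $\int_0^1f(s)s^{\frac2m-1}ds=\infty$. Then for every $\epsilon>0$ there is a metric on $S^1\times S^{m-1}$ with volume $|S^m|$ and $V^*\le\epsilon f$.
\end{theorem}

Thus, for a rearrangement-invariant Banach function space $X$ on $(0,|S^m|)$, smallness of $\|V^*\|_X$ together with $|M|=|S^m|$ forces $M\cong S^m$ \emph{if and only if} $X\subset L^{m/2,1}$. (If $f_0\in X\setminus L^{m/2,1}$, take $f=f_0^*+1$.) For example, $L^{m/2,q}$ fails for every $q>1$, and $L^{m/2}(\log L)^a$ works exactly when $a>\frac m2-1$.

Ma and Wang suggested that the exponent $\frac m2$ might become admissible if the whole tensor $Rc-(m-1)g$ is controlled. Our next theorem addresses this question and also covers the Kato condition. We write $Y$ for the Yamabe constant and put $Y_m=Y(S^m)=m(m-1)|S^m|^{2/m}$.

\begin{theorem}\label{other}
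There is $\delta=\delta(m)>0$ such that each of the following conditions implies that the normalized Ricci flow from $g$ converges exponentially to a round sphere.
\begin{itemize}
\item[(i)] $\sup_M\int_0^1e^{t\Delta}V\,dt<\delta$ and $|M|\ge(1-\delta)|S^m|$.
\item[(ii)] $\|Rc-(m-1)g\|_{m/2}<\delta$ and $Y(M,[g])\ge(1-\delta)Y_m$.
\item[(iii)] $m=4$, $\|Rc-3g\|_2<\delta$ and $|M|\ge(1-\delta)|S^4|$.
\end{itemize}
\end{theorem}

Part (iii) answers the question in dimension four. For $m\ne4$ we do not know whether the Yamabe hypothesis in (ii) can be replaced by the volume hypothesis, so the question remains open there. Unlike the integral sphere theorems of \cite{CGY,CWY}, parts (ii) and (iii) assume nothing about the Weyl tensor. Part (i) needs smallness at a single scale, whereas the H\"older regularity theorem of Carron--Mondello--Tewodrose \cite{CMT} assumes a Dini condition across scales. For Ricci flow under related Kato conditions, see Lee \cite{Lee}.

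We now outline the proofs. The method of \cite{MW} meets two obstacles at the critical exponent.

\textbf{The first difficulty} is that the comparison theory for integral Ricci bounds degenerates as $p\to\frac m2$. We replace it by the following theorem. Let $\mm=dv/|M|$, and let $I_M(v)$ be the infimum of the Minkowski content $\mm^+(A)$ over sets with $\mm(A)=v$.

\begin{theorem}\label{iso}
There is $C=C(m)$ such that every $(M^m,g)$ satisfies
\begin{align}
I_M&\ge\big(1-C|M|^{-2/m}\|V\|_{\frac m2,1}\big)I_{S^m},\label{LG}\\
|B(x,r)|&\le\Big(1+C\|V\|_{\frac m2,1}^{\frac m{2m-2}}\Big)^{m-1}\omega_mr^m\qquad(x\in M,\ r>0).\label{ball}
\end{align}
\end{theorem}

The proof combines Klartag's needle decomposition \cite{Kl} with a new one-dimensional estimate. For $p>\frac m2$, isoperimetric estimates go back to Gallot \cite{Ga}, and needles were used by Caputo--Nobili--Rossi \cite{CNR}.

\textbf{The second difficulty} is to identify the flow without knowing that $(M,g)$ is Gromov--Hausdorff close to the sphere. We use only the following two inequalities, required for all $\varphi\in W^{1,2}(M)$, where $2^*=\frac{2m}{m-2}$:
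\begin{align}
\int V\varphi^2&\le\delta\int(|\nabla\varphi|^2+\varphi^2),\tag{F$_\delta$}\\
(1-\delta)Y_m\|\varphi\|_{2^*}^2&\le\int\Big(\tfrac{4(m-1)}{m-2}|\nabla\varphi|^2+m(m-1)\varphi^2\Big).\tag{S$_\delta$}
\end{align}

\begin{theorem}\label{crit}
There is $\delta=\delta(m)>0$ such that {\rm(F$_\delta$)} and {\rm(S$_\delta$)} imply that the normalized Ricci flow from $g$ converges exponentially to a round sphere.
\end{theorem}

To prove this we map $M$ to $\R^{m+1}$ by eigenfunctions, as Petersen \cite{Pet} and Wang--Zhao \cite{WZ} did under pointwise Ricci bounds. We then evolve the map by the heat equation along the Ricci flow. Bochner's formula bounds its differential from above, and the Nash entropy bounds it from below. The map thus becomes an almost isometry.

Section \ref{s2} collects the known results that we use. Section \ref{s3} proves Theorem \ref{iso}. Sections \ref{s4} and \ref{s5} prove Theorem \ref{crit}. Section \ref{s6} treats distances, and Section \ref{s7} proves Theorems \ref{main}--\ref{other}.

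\section{Preliminaries}\label{s2}

We put $\beta=1-\frac2m$. Constants $C$ depend only on $m$ unless indicated. For a function $W\ge0$ on a measure space and a measurable set $J$, let $N(J)=\|W1_J\|_{\frac m2,1}$.

\begin{lemma}\label{lorentz}
\begin{itemize}
\item[(a)] $\|W\|_{m/2}\le\|W\|_{\frac m2,1}$ and $\int_JW\le N(J)|J|^\beta$.
\item[(b)] If $J\subset(a,\infty)\subset\R$, then $\int_JW(w)(w-a)^{-\beta}dw\le\frac m2N(J)$.
\item[(c)] If the sets $J_j\subset J$ are disjoint, then $\sum_jN(J_j)|J_j|^\beta\le N(J)|J|^\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $W=\int_0^\infty1_{\{W>t\}}dt$. This reduces each claim to indicator functions, for which (a) and (b) are immediate and (c) is H\"older's inequality.
\end{proof}

\begin{theorem}[Klartag \cite{Kl}]\label{needle}
Let $F$ be bounded, measurable and nowhere zero, with $\int F\,dv=0$. Then $\mm=\int\mm_\alpha\,dq(\alpha)$, where $q$ and the $\mm_\alpha$ are probability measures and $\int F\,d\mm_\alpha=0$. Each $\mm_\alpha$ has the form $y^{m-1}dr$ on an open minimizing geodesic with arclength $r$, where $y$ is smooth and positive and
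\begin{equation}\label{jac}
\frac{d^2y}{dr^2}\le-\frac{Rc(\partial_r,\partial_r)}{m-1}\,y .
\end{equation}
\end{theorem}

This is Theorem 1.2 of \cite{Kl}, with the pointwise inequality \eqref{jac} given by the Jacobi field computation in Section 3.3 there; see also \cite[Section 3]{CNR}. Inequality \eqref{jac} also holds in polar coordinates, where $dv=y^{m-1}dr\,d\theta$.

For $\|\varphi\|_2=1$, Perelman's functional and its version without curvature are
\[
\mathcal W=\overline{\mathcal W}+\tau\int R\varphi^2,\qquad
\overline{\mathcal W}=\int\big(4\tau|\nabla\varphi|^2-\varphi^2\log\varphi^2\big)-\frac m2\log(4\pi\tau)-m .
\]
Their infima over $\varphi$ are denoted by $\bmu(g,\tau)$ and $\bar\bmu(g,\tau)$. They are attained by smooth positive functions \cite{Ro}. We use the following global form of pseudo-locality.

\begin{theorem}[B.~Wang {\cite[Theorem 1.2]{W}}]\label{pseudo}
For each small $\epsilon>0$ there is $\eta=\eta(m,\epsilon)>0$ with the following property. If $\bmu(g,\tau)\ge-\eta$ for all $\tau\in(0,T]$, then the Ricci flow $g(t)$ from $g$ exists on $[0,T]$, and for $t\in(0,T]$
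\begin{equation}\label{pl}
t|Rm|\le\epsilon,\qquad inj\ge\epsilon^{-1}\sqrt t,\qquad |B_t(x,r)|_t\ge(1-\epsilon)\omega_mr^m\quad(r<\epsilon^{-1}\sqrt t).
\end{equation}
\end{theorem}

Let $\nu_{x,t;s}$ be the conjugate heat kernel measure at time $s$, based at $(x,t)$. It is a probability measure. Write $\nu_{x,t;0}=K\,dv_{g}$. The standard inequalities between $\bmu$, the pointed $\mathcal W$-entropy and the Nash entropy (see \cite{Pe02} and \cite[Section 5]{Ba}) give
\begin{equation}\label{nash}
-\int K\log K\ge\frac m2\log(4\pi et)+\bmu(g,t),\qquad \int\big(4|\nabla\sqrt K|^2+RK\big)\le\frac m{2t}.
\end{equation}

Finally we recall the stability of the round metric $g_S$. Part (a) goes back to Simon \cite{Si}; for this form see \cite[Section 3]{BG}. For (b) see \cite{Hu,Ye}.

\begin{theorem}\label{stab}
{\rm(a)} There is $T_0>0$ with the following property. If a smooth metric $g'$ on $S^m$ is sufficiently $C^0$-close to $g_S$, then its Ricci flow exists on $[0,T_0]$ and, up to diffeomorphisms,
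\[
\|g'(t)-(1-2(m-1)t)g_S\|_{C^l}\le C_l\,t^{-l/2}\|g'-g_S\|_{C^0}\qquad(l\ge0).
\]
{\rm(b)} Let $\eta>0$. If $g'$ is sufficiently $C^\infty$-close to $g_S$, then its normalized Ricci flow converges exponentially to a round metric lying between $e^{-\eta}g'$ and $e^\eta g'$.
\end{theorem}

\section{Estimate of isoperimetric profile and volume}\label{s3}

Let $y>0$ be smooth on an open interval, with $d^2y/dr^2\le(W-1)y$, where $W\ge0$ is bounded and continuous. By \eqref{jac}, this holds on needles and on polar rays with $W=V/(m-1)$. Define $w$ by $dw=y^{m-1}dr$ and put $z=y^m$. In this section primes denote $d/dw$, and $N$ is computed with respect to $dw$. Then
\begin{equation}\label{ode}
z'=m\frac{dy}{dr},\qquad z''\le m(W-1)z^{-\beta}.
\end{equation}
The sphere corresponds to $Z=I_{S^m}^{m/(m-1)}$, which solves $Z''=-mZ^{-\beta}$ on $(0,1)$ and vanishes at both ends.

\begin{lemma}\label{slope}
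Let $w_0<w_1$, $a\ge0$ and $b=CN((w_0,w_1))^{1/(1+\beta)}$. If $z'(w_0)\le a$, then $z'(w_1)\le a+b$. If $z'(w_1)\ge-a$, then $z'(w_0)\ge-a-b$.
\end{lemma}

\begin{proof}
By reflection it suffices to prove the first claim. Suppose $z'(w_1)=a+2D$ with $D>0$. Let $w_*$ be the last point of $(w_0,w_1)$ at which $z'=a+D$. On $[w_*,w_1]$ we have $z'\ge D$, hence $z\ge D(w-w_*)$. By \eqref{ode} and Lemma \ref{lorentz}(b),
\[
D=\int_{w_*}^{w_1}z''\le\frac{m^2}2D^{-\beta}N((w_0,w_1)).\qedhere
\]
\end{proof}

\begin{proposition}\label{oned}
Suppose that $z>0$ satisfies \eqref{ode} on $(0,1)$, and let $N=N((0,1))$. Then $z\ge(1-CN)Z$.
\end{proposition}

\begin{proof}
We shall fix a small $\lambda=\lambda(m)$. By enlarging $C$ we may assume $N\le\lambda^{1+\beta}$. The constants in Step 1 do not depend on $\lambda$.

\step1{We have $z\ge\lambda\min(w,1-w)$.}
Otherwise, by symmetry, $z(w_0)<\lambda w_0$ for some $w_0\le\frac12$. Since $z>0$, we have $z'<\lambda$ at some point of $(0,w_0)$. Lemma \ref{slope} then gives $z'\le C\lambda$ and $z\le C\lambda$ on $[w_0,1)$. Again because $z>0$, we have $z'\ge-C\lambda$ at some point of $(\frac34,1)$. By Lemma \ref{slope} such a bound holds to the left of that point. Hence $z+|z'|\le C\lambda$ on $J=(\frac12,\frac34)$.

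Multiplying \eqref{ode} by $z^\beta$ and integrating by parts, we get
\begin{equation}\label{parts}
m\int_J(1-W)\le C\lambda^{1+\beta}+\beta\int_Jz'^2z^{\beta-1}.
\end{equation}
Let $J_j$ be the components of $J\cap\{z'\ne0\}$, and let $A_j=\sup_{J_j}|z'|$. On $J_j$ the function $z$ is monotone, and $s\mapsto s^\beta$ is subadditive. Therefore
\[
\beta\int_{J_j}z'^2z^{\beta-1}\le A_j\operatorname{osc}_{J_j}z^\beta\le A_j^{1+\beta}|J_j|^\beta .
\]
At most two of the $J_j$ share an endpoint with $J$, and they contribute at most $C\lambda^{1+\beta}$. For the others, $z'$ vanishes at both ends, so $A_j^{1+\beta}\le CN(J_j)$ by Lemma \ref{slope}. Now \eqref{parts} and Lemma \ref{lorentz}(a),(c) give $\frac m4\le C\lambda^{1+\beta}$. This is false for small $\lambda$, which we now fix.

\step2{Comparison with the model.}
By Step 1 and Lemma \ref{lorentz}(b), $\int_0^1Wz^{-\beta}\le CN$. Solve $-e''=mWz^{-\beta}$ with $e(0)=e(1)=0$. The Green function of $(0,1)$ is at most $\min(w,1-w)$, and $Z$ is concave and positive. So $0\le e\le CNZ$.

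The function $\zeta=z+e$ is positive and satisfies $\zeta''\le-mz^{-\beta}\le-m\zeta^{-\beta}$. If $Z-\zeta$ were positive somewhere, it would have a positive interior maximum. There $(Z-\zeta)''\ge m(\zeta^{-\beta}-Z^{-\beta})>0$, which is impossible. Hence $z\ge Z-e\ge(1-CN)Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Let $\mm(A)=v\in(0,1)$, and apply Theorem \ref{needle} to $F=1_A-v$. Then $\mm_\alpha(A)=v$. Let $N_\alpha$ be the Lorentz norm of $W$ with respect to $\mm_\alpha$, and let $\lambda_\alpha=1-CN_\alpha$. By Proposition \ref{oned}, $y^{m-1}\ge\lambda_\alpha I_{S^m}(w)$.

Suppose $\lambda_\alpha>0$. The increasing map from $[0,\pi]$ to the needle that carries the normalized measure $\sin^{m-1}r\,dr$ to $\mm_\alpha$ has derivative $I_{S^m}(w)/y^{m-1}\le\lambda_\alpha^{-1}$. So $\mm_\alpha$ is a $\lambda_\alpha^{-1}$-Lipschitz image of the normalized volume of $S^m$, and $\mm_\alpha^+(A)\ge\lambda_\alpha I_{S^m}(v)$. This is trivially true when $\lambda_\alpha\le0$. By Fatou's lemma, $\mm^+(A)\ge(1-C\int N_\alpha\,dq)I_{S^m}(v)$. By Jensen's inequality,
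\[
\int N_\alpha\,dq=\int_0^\infty\!\!\int\mm_\alpha\{W>t\}^{2/m}dq\,dt\le\int_0^\infty\mm\{W>t\}^{2/m}dt .
\]
This proves \eqref{LG}.

In polar coordinates at $x$ we have $dv=dw\,d\theta$, and $dy/dr\to1$ at the pole. Let $N_\theta$ be the Lorentz norm of $W$ on the ray $\theta$, up to the cut point. Lemma \ref{slope} gives $y\le(1+CN_\theta^{m/(2m-2)})r$. Minkowski's integral inequality gives $(\int N_\theta^{m/2}d\theta)^{2/m}\le\|W\|_{\frac m2,1}$. Integrating $y^{m-1}$ and using the triangle inequality in $L^{m-1}(d\theta)$, we obtain \eqref{ball}.
\end{proof}

\begin{lemma}\label{sym}
If $I_M\ge(1-\delta)I_{S^m}$ and $|M|\ge(1-\delta)|S^m|$, then {\rm(S$_{C\delta}$)} holds.
\end{lemma}

\begin{proof}
Spherical symmetrization \cite{BM} preserves normalized $L^p$ norms, and increases the normalized Dirichlet energy by a factor of at most $(1-\delta)^{-2}$. Apply the sharp Sobolev inequality on $S^m$, which is (S$_0$), and multiply by $|M|$.
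\end{proof}

\section{Estimate of entropy functionals}\label{s4}

Assume (F$_\delta$) with $\delta\le\frac12$. Bochner's formula gives $\int|\nabla^2\varphi|^2\le\int(\Delta\varphi)^2+\int V|\nabla\varphi|^2$. Combining this with (F$_\delta$) applied to $|\nabla\varphi|$, we get
\begin{equation}\label{boch}
\int V|\nabla\varphi|^2\le2\delta\int\big((\Delta\varphi)^2+|\nabla\varphi|^2\big).
\end{equation}
If $g$ and $V$ are replaced by $\tau^{-1}g$ and $\tau V$ with $\tau\le1$, then (F$_\delta$), \eqref{boch} and $Rc\ge-Vg$ remain true. In (S$_\delta$) the term $m(m-1)\varphi^2$ acquires the factor $\tau$.

The sharp Sobolev inequality does not directly yield the sharp logarithmic one. We get the latter by showing that minimizers are almost conical.

\begin{proposition}\label{ent}
For each $\eta>0$ there is $\delta>0$ such that {\rm(F$_\delta$)} and {\rm(S$_\delta$)} imply $\bmu(g,\tau)\ge-\eta$ for all $\tau\le\delta$.
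\end{proposition}

\begin{proof}
Since $R\ge-mV$, (F$_\delta$) gives $\bmu(g,\tau)\ge\bar\bmu(g,(1-\frac{m\delta}4)\tau)-C\delta$. So it suffices to treat $\bar\bmu$. Suppose that $g_i$ satisfies (F$_{\delta_i}$) and (S$_{\delta_i}$), that $\delta_i,\tau_i\to0$, and that $\bar\bmu(g_i,\tau_i)\le-\eta$.

\step1{Choice of scale.}
Jensen's inequality gives $\int\varphi^2\log\varphi^2\le\frac m2\log\|\varphi\|_{2^*}^2$. With (S$_\delta$) this yields $\bar\bmu(g_i,\tau)\ge-C_0(m)$ for $\tau\le1$. Put $L_i=\frac12|\log\tau_i|$ and minimize
\[
\bar\bmu(g_i,\tau)+(C_0+1)L_i^{-2}\log^2(\tau/\tau_i)\qquad\text{over }|\log(\tau/\tau_i)|\le L_i .
\]
The minimum is attained at an interior point $\tau\le\sqrt{\tau_i}$, at which $\bar\bmu\le-\eta$. Let $\varphi$ be a minimizer of $\overline{\mathcal W}$ at this scale. Differentiating in $\tau$ with $\varphi$ fixed gives $4\tau\int|\nabla\varphi|^2=\frac m2+o(1)$. Rescale so that $\tau=1$, and pass to a subsequence with $\bar\bmu\to\mu_\infty\le-\eta$.

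\step2{Put $d\nu=\varphi^2dv=(4\pi)^{-m/2}e^{-\rho-\bar\bmu}dv$. Then $\Delta\rho-\frac m2$ and $|\nabla\rho|^2-\rho$ tend to $0$ in $L^2(\nu)$.}
The Euler--Lagrange equation is $-4\Delta\varphi=\varphi\log\varphi^2+b\varphi$ with $|b|\le C$. Equivalently,
\begin{equation}\label{EL}
2\Delta\rho-|\nabla\rho|^2+\rho=m .
\end{equation}
Moser iteration gives $\varphi\le C$. Hence $\int(\Delta\varphi)^2=\frac14\int(\log\varphi^2+2+b)|\nabla\varphi|^2\le C$, and $\int V|\nabla\varphi|^2\to0$ by \eqref{boch}.

Differentiate \eqref{EL}, pair with $\nabla\rho$, and integrate against $\nu$. This gives
\[
\int\big(|\nabla^2\rho|^2+Rc(\nabla\rho,\nabla\rho)\big)d\nu=\frac12\int|\nabla\rho|^2d\nu .
\]
By Step 1, $\int\Delta\rho\,d\nu=\int|\nabla\rho|^2d\nu=\frac m2+o(1)$. Therefore
\[
\int\Big|\nabla^2\rho-\frac g2\Big|^2d\nu=-\int Rc(\nabla\rho,\nabla\rho)\,d\nu+o(1)\le4\int V|\nabla\varphi|^2dv+o(1)\to0 .
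\]
The claim follows by taking the trace and using \eqref{EL}.

\step3{The contradiction.}
Since $\rho\ge-C$ and $\int\rho\,d\nu\le C$, the laws of $\rho$ under $\nu$ subconverge to a probability measure $P$. By Step 2 it is supported in $[0,\infty)$. For $\chi\in C_c^\infty(\R)$, integrate $\operatorname{div}(\chi(\rho)e^{-\rho}\nabla\rho)$ over $M$ and use Step 2. We get
\[
\int\Big(s\chi'(s)+\big(\tfrac m2-s\big)\chi(s)\Big)dP(s)=0 .
\]
Thus $P$ is a multiple of $s^{m/2-1}e^{-s}ds$ on $(0,\infty)$, and the same identity excludes an atom at $0$. So $P$ is the law of $|x|^2/4$ under $(4\pi)^{-m/2}e^{-|x|^2/4}dx$. With $\hat\chi(x)=\chi(|x|^2/4)$, it follows that
\[
\int|\chi(\rho)|^pdv\to e^{\mu_\infty}\!\int_{\R^m}|\hat\chi|^p\quad(p\ge1),\qquad
\int|\nabla\chi(\rho)|^2dv\to e^{\mu_\infty}\!\int_{\R^m}|\nabla\hat\chi|^2 .
\]
The rescaled inequality (S$_{\delta_i}$) now gives $Y_m\|\hat\chi\|_{2^*}^2\le e^{2\mu_\infty/m}\frac{4(m-1)}{m-2}\|\nabla\hat\chi\|_2^2$. Radial functions approach the sharp Euclidean Sobolev constant, so $\mu_\infty\ge0$. This is a contradiction.
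\end{proof}

\section{Eigenfunctions and convergence of the flow}\label{s5}

We first absorb $V$ into a conformal factor. This device is due to Shen--Ye \cite{SY} and is used in \cite{AX,CMT}. The reparametrization below is that of Wylie--Yeroshkin \cite{WY}.

\begin{lemma}\label{conf}
Let $0<\gamma\le\frac1{m-2}$, and let $u\ge1$ be smooth with $-\gamma\Delta u\ge(V-\gamma)u$. Put
\[
h=\gamma\log u,\qquad \bar g=e^{2h}g,\qquad c=\tfrac{m-2}{m-1},\qquad k^2=1-\tfrac\gamma{m-1}.
\]
Along a $\bar g$-geodesic with arclength $r$, let $j>0$ satisfy \eqref{jac} for $\bar g$. Define $ds=e^{-2ch}dr$ and $y=e^{-ch}j$. Then
\[
y_{ss}\le-k^2y,\qquad e^{-mh}j^{m-1}dr=e^{-\frac{2h}{m-1}}y^{m-1}ds .
\]
\end{lemma}

\begin{proof}
The conformal transformation law and the hypothesis on $u$ give
\[
\overline{Rc}+(m-2)(\bar\nabla^2h+dh\otimes dh)=Rc-(\Delta h)g\ge(m-1)k^2e^{-2h}\bar g+\gamma^{-1}dh\otimes dh .
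\]
Hence $j_{rr}/j-ch_{rr}\le-k^2e^{-2h}$. Since $h\ge0$ and $4c\ge2$,
\[
y_{ss}=e^{4ch}\big(j_{rr}/j-ch_{rr}-c^2h_r^2\big)y\le-k^2y .
\]
The second identity follows from the definitions.
\end{proof}

For the rest of this section, $(M_i,g_i)$ is a sequence satisfying (F$_{\delta_i}$) and (S$_{\delta_i}$) with $\delta_i\to0$. We usually omit the index $i$. We write $\|d\Phi\|$ for the operator norm and $|d\Phi|$ for the Hilbert--Schmidt norm.

\begin{proposition}\label{eig}
We have $|M|\to|S^m|$. There are uniformly bounded smooth maps $\Phi:M\to\R^{m+1}$ such that $\|d\Phi\|^2\to1$ and $|\Phi|^2\to1$ in $L^{m/2}$, and $\Phi_\#dv$ converges weakly to the volume measure of $S^m$.
\end{proposition}

\begin{proof}
Let $\gamma=\sqrt\delta$, and choose a smooth $\tilde V$ with $V\le\tilde V\le V+\delta$. By (F$_\delta$), the operator $L=1-\Delta-\tilde V/\gamma$ satisfies $L\ge(1-2\gamma)(1-\Delta)$. Solve $Lu=1$. Then $L(u-1)=\tilde V/\gamma\ge0$, so $u\ge1$ by the maximum principle. Testing with $u-1$ gives $\|u-1\|_{L^2(\mm)}\le4\gamma$.

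Lemma \ref{conf} applies to $u$. The set $G=\{u\le2\}$ has $\mm(G)\to1$. For each fixed $q>0$ we have $e^{qh}\to1$ in $L^1(\mm)$, because $0\le e^{qh}-1\le q\gamma(u-1)$ for large $i$.

\step1{Uniformly for $x\in G$, the distribution of $\bar d_x=d_{\bar g}(x,\cdot)$ under $dv$ converges to that of the distance from a point of $S^m$.}
Use $\bar g$-polar coordinates at $x$, with $s=0$ at the pole. Then $y(0)=0$ and $y_s(0)\le2^\gamma$. By Sturm comparison, $y/\sin(ks)$ is nonincreasing, $s\le\pi/k$, and $y\le2^\gamma\sin(ks)/k$. Also
\[
dv=e^{-\frac{2h}{m-1}}y^{m-1}ds\,d\theta\le y^{m-1}ds\,d\theta .
\]
On the other hand, (S$_\delta$) with $\varphi=1$ gives $|M|\ge|S^m|-o(1)$. Hence $|M|\to|S^m|$. Moreover the density of $dv$, extended by zero past the cut locus, converges in $L^1(ds\,d\theta)$ to $1_{\{s<\pi\}}\sin^{m-1}s$.

It remains to show that $\bar d_x-s\to0$ in measure. Fix $a\in(0,\pi)$. Let $\Theta$ be the set of directions whose ray reaches $s=a$ with $y(a)\ge\frac12\sin a$. Every other ray loses a definite amount of mass on $[a,\pi]$, so the measure of the complement of $\Theta$ tends to zero. On $\Theta$, concavity gives $y\ge s/C(a)$ for $s\le a$. The function $s^{-(m-1)/(2m-1)}$ is integrable near $0$, so H\"older's inequality gives
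\[
\int_\Theta\int_0^a(e^{2ch}-1)\,ds\,d\theta\le C(a)\Big(\int_M(e^{(4m+1)h}-1)\,dv\Big)^{\frac1{2m}}\to0 .
\]
The inner integral bounds $\bar d_x-s\ge0$ for $s\le a$. Letting $a\to\pi$ proves the claim.

\step2{There are $\eta_i\to0$ such that at least $m+1$ eigenvalues of $-\Delta$ lie in $[m-\eta_i,m+\eta_i]$.}
Bochner's formula and \eqref{boch} show that a nonzero eigenvalue $\lambda$ satisfies
\[
\lambda^2\ge\lambda^2/m+(m-1)\lambda-2\delta(\lambda^2+\lambda).
\]
So $\lambda\ge m-C\delta$. Put $F_x=\cos\bar d_x$. Since $|\nabla\bar d_x|=e^h$, Step 1 gives, uniformly for $x\in G$,
\[
\int F_x\,d\mm\to0,\qquad\int F_x^2\,d\mm\to\frac1{m+1},\qquad\int|\nabla F_x|^2d\mm\to\frac m{m+1}.
\]
Expand $F_x$ in eigenfunctions. If $\eta_i\to0$ slowly enough, then $F_x$ is uniformly $o(1)$-close in $L^2$ to the span of the eigenfunctions with eigenvalues in $[m-\eta_i,m+\eta_i]$. Let $\phi_1,\dots,\phi_n$ be an orthogonal eigenbasis of this span, with $\int\phi_l^2\,d\mm=\frac1{m+1}$.

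Suppose that $n\le m$ along a subsequence, and put $\Phi=(\phi_1,\dots,\phi_n)$. Then $F_x=\langle e_x,\Phi\rangle+o(1)$ in $L^2$ for some $|e_x|\le1$. So for fixed $r\in(0,\frac\pi2)$,
\[
\int_{\{\bar d_x<r\}}(\cos r-|\Phi|)_+\,dv\to0\qquad\text{uniformly for }x\in G .
\]
Integrate over $x\in G$. By Step 1, for each $x'\in G$ the set $G\cap\{\bar d_{x'}<r\}$ has volume at least $1/C(r)$. Hence $\int_G(\cos r-|\Phi|)_+dv\to0$. Letting $r\to0$, we get $\liminf\int|\Phi|^2d\mm\ge1$. This contradicts $\int|\Phi|^2d\mm=\frac n{m+1}$.

\step3{The map $\Phi=(\phi_1,\dots,\phi_{m+1})$ has the required properties.}
Moser iteration bounds $\Phi$ uniformly. We also have $\Delta|\nabla\phi_l|\ge-(V+C)|\nabla\phi_l|$ weakly. Test this with powers of $|\nabla\phi_l|$, absorb $V$ by (F$_\delta$), and use (S$_\delta$). After finitely many steps, $d\Phi$ is bounded in $L^{2m}$.

Let $\phi=\langle e,\Phi\rangle$ with $|e|=1$. By Bochner's formula and \eqref{boch},
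\[
\int|\nabla^2\phi+\phi g|^2\le\int\big((\Delta\phi)^2-(m+1)|\nabla\phi|^2+m\phi^2+V|\nabla\phi|^2\big)\to0 .
\]
The function $Q=(|\nabla\phi|^2+\phi^2)^{1/2}$ satisfies $|\nabla Q|\le|\nabla^2\phi+\phi g|$ and $\int Q^2d\mm\to1$. By the spectral gap, $Q\to1$ in $L^2$. By polarization, the square matrix with rows $(\nabla\phi_l,\phi_l)$ approaches the orthogonal group in measure. Looking at its columns, we see that $\|d\Phi\|\to1$ and $|\Phi|\to1$ in measure. The bounds above upgrade this to the stated convergence.

Finally, let $M_l=\int\phi^l\,d\mm$. Integrating $\phi^{l-1}\Delta\phi$ by parts gives $mM_l=(l-1)(M_{l-2}-M_l)+o(1)$ for $l\ge2$, while $M_0=1$ and $M_1=0$. The same recursion determines the moments of a coordinate function on $S^m$. Powers of linear forms span all polynomials, so $\Phi_\#dv$ converges as claimed.
\end{proof}

By Proposition \ref{ent} and Theorem \ref{pseudo}, the Ricci flows $g_i(t)$ exist on a fixed time interval. Moreover, for any $t_i\to0$ and any base points, the flows $t_i^{-1}g_i(t_i\,\cdot)$ subconverge smoothly at positive times to the static flow on $\R^m$.

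\begin{proposition}\label{map}
There are $t_i\to0$ and, for large $i$, diffeomorphisms $\Psi_i:M_i\to S^m$ such that $(\Psi_i)_*g_i(t_i)\to g_S$ in $C^0$.
\end{proposition}

\begin{proof}
Let $U$ solve $\partial_tU=\Delta_{g(t)}U$ with $U(\cdot,0)=\Phi$. Then $U(x,t)=\int\Phi\,d\nu_{x,t;0}$.

\step1{Choice of $t_i$, and the upper bound for $dU$.}
By the second inequality in \eqref{nash} and (F$_\delta$), we have $\int|\nabla\sqrt K|^2\le C/t$. So $\|K\|_{m/(m-2)}\le C/t$ by (S$_\delta$). Also
\[
\sup_{\xi\in\R^{m+1}}(4\pi t)^{-m/2}\int_{S^m}e^{-|\zeta-\xi|^2/4t}\,d\zeta\to1\qquad\text{as }t\to0 .
\]
By Proposition \ref{eig} and H\"older's inequality, we can let $t_i\to0$ so slowly that, uniformly in $x$, $\xi$ and $t\in[t_i/2,2t_i]$,
\begin{gather}
\int\Big(\big|\|d\Phi\|^2-1\big|+\big||\Phi|^2-1\big|\Big)d\nu_{x,t;0}=o(t_i),\label{slow1}\\
\int_Me^{-|\Phi-\xi|^2/4t}\,dv\le(1+o(1))(4\pi t)^{m/2}.\label{slow2}
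\end{gather}
Along the Ricci flow, $|\nabla\langle e,U\rangle|^2$ is a subsolution of the heat equation for every $e\in\R^{m+1}$. Hence $\|dU\|\le1+o(1)$ on $M\times[t_i/2,2t_i]$.

\step2{Uniformly in $x$, we have $\int|dU|^2d\nu_{x,2t_i;t_i}\ge m-o(1)$ and $|U(x,t_i)|^2=1+O(t_i)$.}
Fix $t\in[t_i/2,2t_i]$, and put $\mathcal D(s)=\int|dU|^2d\nu_{x,t;s}$. This function is nonincreasing, and $\mathcal D(0)\le m+o(1)$ by \eqref{slow1}. Since $(\partial_s-\Delta)|U|^2=-2|dU|^2$, the variance of $\Phi$ is
\begin{equation}\label{var}
\mathrm{Var}:=\int|\Phi-U(x,t)|^2d\nu_{x,t;0}=\int|\Phi|^2d\nu_{x,t;0}-|U(x,t)|^2=2\int_0^t\mathcal D(s)\,ds .
\end{equation}
With \eqref{slow1} this proves the second claim. By Jensen's inequality,
\[
-\int K\log K\le\frac{\mathrm{Var}}{4t}+\log\int_Me^{-|\Phi-U(x,t)|^2/4t}\,dv .
\]
Now \eqref{nash}, Proposition \ref{ent} and \eqref{slow2} give $\mathrm{Var}\ge(2m-o(1))t$. Take $t=2t_i$. By \eqref{var} and monotonicity, $\mathrm{Var}\le2t_i(\mathcal D(0)+\mathcal D(t_i))$. This proves the first claim.

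\step3{The map $\Psi=U(\cdot,t_i)/|U(\cdot,t_i)|$ is an almost isometry.}
Take any points $x_i$, and put $\xi_i=U(x_i,t_i)$. Rescale the flow by $t_i^{-1}$, and let $\tilde U_i=t_i^{-1/2}(U-\xi_i)$. By Step 1 and interior estimates, a subsequence converges smoothly to a solution $\tilde U$ of the heat equation on $\R^m\times(\frac12,2]$ with $\|d\tilde U\|\le1$. We may also assume $\xi_i\to\xi\in S^m$.

The conjugate heat kernels based at $(x_i,2)$ dominate the Dirichlet kernels of large balls and have mass one. So they converge to the Euclidean kernel without loss of mass. By Step 2, a Gaussian average of $|d\tilde U|^2(\cdot,1)$ is at least $m$. Since $\|d\tilde U\|\le1$, the differential $d\tilde U(\cdot,1)$ is an isometric injection at every point.

At rescaled time $1$, Step 2 also gives
\[
O(t_i)=|U|^2-|\xi_i|^2=2\sqrt{t_i}\,\langle\xi_i,\tilde U_i\rangle+t_i|\tilde U_i|^2 .
\]
So $\tilde U(\cdot,1)$ takes values in $\xi^\perp$. Therefore $d\Psi_i(x_i)$ tends to an isometry. The points $x_i$ were arbitrary, so this holds uniformly. For large $i$ the map $\Psi_i$ is then a covering of $S^m$, hence a diffeomorphism.
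\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
If the theorem were false, there would be counterexamples with $\delta_i\to0$. By Proposition \ref{map} and Theorem \ref{stab}(a), for each fixed $t\in(0,T_0]$,
\begin{equation}\label{conv}
g_i(t)\to(1-2(m-1)t)g_S\quad\text{smoothly, up to diffeomorphisms.}
\end{equation}
Theorem \ref{stab}(b) now gives a contradiction.
\end{proof}

\section{Distance distortion}\label{s6}

The following argument compares volumes, in the spirit of \cite{TW,W}. Its first step is the critical case of the estimate for $\int R_-^p$ in \cite{MW}.

\begin{proposition}\label{dist}
Suppose that a Ricci flow satisfies \eqref{pl} on $(0,T]$. Suppose that at time $0$ we have $\|R_-\|_{m/2}\le\epsilon$, and $|B(x,r)|\le(1+\epsilon)\omega_mr^m$ for all $x$ and $r$. Then for $x\ne y$,
\[
\Big|\log\frac{d_T(x,y)}{d_0(x,y)}\Big|\le\psi(\epsilon|m)\Big(1+\log_+\frac{\sqrt T}{d_0(x,y)}\Big).
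\]
\end{proposition}

\begin{proof}
From $\partial_tR\ge\Delta R+\frac2mR^2$ and $\partial_tdv=-R\,dv$ we get $\frac d{dt}\int R_-^p\le(1-\frac{2p}m)\int R_-^{p+1}$ for $p>1$. Taking $p=\frac m2$ shows that $\|R_-\|_{m/2}\le\epsilon$ at all times. So for any set $\Omega$ we have $\frac d{dt}|\Omega|_t\le\epsilon|\Omega|_t^\beta$, and
\begin{equation}\label{vol}
|\Omega|_t^{2/m}\le|\Omega|_0^{2/m}+\epsilon t .
\end{equation}
By \cite[Lemma 8.3(b)]{Pe02} and \eqref{pl}, we also have $d_t\ge d_0-C\sqrt{\epsilon t}$.

Let $r=d_0(x,y)\le\sqrt T$ and $t=r^2$. Suppose that $d_t(x,y)\ge(1+2\sigma)r$ with $\sigma\in(0,1)$. The balls $B_t(x,(1+\sigma)r)$ and $B_t(y,\sigma r)$ are disjoint, and both lie in $B_0(x,(1+\sigma+C\sqrt\epsilon)r)$. Applying \eqref{vol} and \eqref{pl} to their union gives
\[
(1+\sigma)^m+\sigma^m\le(1+\sigma)^m+C\sqrt\epsilon .
\]
Thus $\sigma\le\psi$, and $|d_t(x,y)/r-1|\le\psi$. On $[r^2,T]$ we integrate $|\partial_t\log d_t|\le C\epsilon/t$. This proves the claim when $r\le\sqrt T$.

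If $r>\sqrt T$, the lower bound follows from $d_T\ge d_0-C\sqrt{\epsilon T}$. For the upper bound, cut a minimizing geodesic into pieces with lengths in $[\frac12\sqrt T,\sqrt T]$ and apply the first case.
\end{proof}

\section{Proof of the main theorems}\label{s7}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{hyp}, \eqref{LG} and Lemma \ref{sym}, (S$_{C\delta}$) holds. Since $\|V\|_{m/2}<\delta$, H\"older's inequality then gives (F$_{C\delta}$). So Theorem \ref{crit} gives the convergence of the flow.

For \eqref{holder}, consider any sequence satisfying \eqref{hyp} with $\delta_i\to0$, and fix a small $\epsilon>0$. By Proposition \ref{ent} and Theorem \ref{pseudo}, there is $T\le\min(\epsilon,T_0)$ such that \eqref{pl} holds on $(0,T]$ for large $i$. The other hypotheses of Proposition \ref{dist} follow from $R_-\le mV$ and \eqref{ball}. By \eqref{conv}, Theorem \ref{stab}(b) and $|M_i|\to|S^m|$, we have $e^{-C\epsilon}g_i(T)\le g_{i,\infty}\le e^{C\epsilon}g_i(T)$ for large $i$. Hence \eqref{holder} holds for large $i$ with $\psi(\epsilon|m)$. As the sequence and $\epsilon$ were arbitrary, the theorem follows.
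\end{proof}

\begin{proof}[Proof of Theorem \ref{other}]
In each case we verify (F$_{C\delta}$) and (S$_{C\delta}$), and then apply Theorem \ref{crit}.

(i) Choose a smooth $\tilde V$ with $V\le\tilde V\le V+\delta$. The semigroup property gives $(1-\Delta)^{-1}\tilde V\le3\delta$. With $\gamma=6\delta$, a Neumann series yields a solution of $(1-\Delta-\tilde V/\gamma)u=1$ with $1\le u\le2$. The existence of this positive supersolution implies (F$_\gamma$). Lemma \ref{conf} applies, with $0\le h\le C\delta$.

Let $\mm'$ be the normalization of $e^{2h/(m-1)}dv$. Given a set $A$, apply Theorem \ref{needle} on $(M,\bar g)$ to $F=(1_A-\mm'(A))\,d\mm'/dv_{\bar g}$. This decomposes $\mm'$ into measures proportional to $y^{m-1}ds$, with $y_{ss}\le-k^2y$, each giving $A$ the fraction $\mm'(A)$ of its mass. Proposition \ref{oned} applies with $W=1-k^2\le C\delta$. Up to factors $1+O(\delta)$, the parameter $s$ is $g$-arclength and $\mm'$ equals $\mm$. Since $I_{S^m}$ is concave and symmetric, the proof of \eqref{LG} gives $I_M\ge(1-C\delta)I_{S^m}$. Now use Lemma \ref{sym}.

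(ii) By H\"older's inequality, $\int R\varphi^2\le m(m-1)\int\varphi^2+C\delta\|\varphi\|_{2^*}^2$. The definition of $Y$ then gives (S$_{C\delta}$), and (F$_{C\delta}$) follows as above.

(iii) We use an inequality of Gursky \cite{Gu}. By the Chern--Gauss--Bonnet formula,
\[
\mathcal Q=\int\Big(\frac{R^2}{24}-\frac12\Big|Rc-\frac R4g\Big|^2\Big)dv
\]
is conformally invariant. Evaluating it on a Yamabe minimizer gives $\mathcal Q\le Y^2/24$. Evaluating it on $g$ gives $\mathcal Q\ge6|S^4|-C\delta=Y_4^2/24-C\delta$. Since $Y\ge-\|R_-\|_2\ge-C\delta$, it follows that $Y\ge(1-C\delta)Y_4$. So the argument for (ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We refine the necks of Aubry \cite{Au}. Extend $f$ as a constant beyond $|S^m|$, and let $\epsilon'=\epsilon/(4m)$. Note that $f(s)\to\infty$ as $s\to0$. Given a small $w_1>0$, the divergence of the integral lets us choose a smooth even function $W_0$ and an arbitrarily small $y_0>0$ with
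\[
2\le W_0(w)\le\epsilon'f(4|S^{m-1}||w|)\quad(0<|w|\le w_1),\qquad\int_0^{w_1}\frac{W_0(w)\,dw}{(y_0^m+mw)^\beta}>2 .
\]
With dots denoting $d/dr$, solve
\[
\ddot y=(W_0(w)-1)y,\qquad\dot w=y^{m-1},\qquad y(0)=y_0,\qquad\dot y(0)=w(0)=0 .
\]
For $0<w\le w_1$ we have $\dot y>0$, and $E=y^2+\dot y^2$ is strictly increasing. As long as $E\le1$, we have $y^m\le y_0^m+mw$, and hence $d\dot y/dw\ge\frac12W_0(y_0^m+mw)^{-\beta}$. Therefore $E$ crosses $1$ at some $w_2<w_1$.

Replace $W_0$ by a function $W$, obtained by cutting $W_0$ off smoothly over a very short interval of $|w|$ near $w_2$. Then $\dot y$ stays positive during the cutoff, and $E$ is constant after it. By the intermediate value theorem, we can place the interval so that this constant is $1$. After the cutoff, $y$ is thus a translate of $\sin r$. Reflecting at its maximum gives a smooth positive periodic function with $E\le1$.

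The metric $dr^2+y^2g_{S^{m-1}}$ on $S^1\times S^{m-1}$ has Ricci eigenvalues
\[
(m-1)(1-W)\qquad\text{and}\qquad1-W+(m-2)\frac{1-\dot y^2}{y^2}\ge m-1-W .
\]
So $V\le(m-1)W$, and $V^*(s)\le(m-1)\epsilon'f(2s)$. The manifold is a unit sphere with two small antipodal caps replaced by a neck of volume at most $2|S^{m-1}|w_1$. Its volume tends to $|S^m|$ as $w_1,y_0\to0$. Rescaling to volume exactly $|S^m|$ multiplies the metric by $1+o(1)$, and gives $V^*(s)\le2(m-1)\epsilon'f(s)+o(1)$. Since $\inf f>0$, we get $V^*\le\epsilon f$ when $w_1$ and $y_0$ are small.
\end{proof}

\end{document}
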